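# A short proof of the 13/4 extension estimate for the hyperbolic hyperboloid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Bruce's theorem that the extension operator of a cap of the one-sheeted hyperboloid maps $L^p$ to $L^q(\mathbb R^3)$ for $q>13/4$ and $p>(q/2)'$, uniformly under parabolic rescaling. The proof uses polynomial partitioning but no algebraic geometry. What we need about the zero set follows by factoring polynomials in one variable. An induction on the number of functions replaces broad points, and affine changes of two parameters replace Lorentz transformations.

## 1. Introduction

Let $\phi(\xi)=\sqrt{1+\xi_1^2-\xi_2^2}$. For $0\le r\le 1$ put
$$
\phi_r(\xi)=\frac{\xi_1^2-\xi_2^2}{1+\phi(r\xi)},\qquad 
\mathcal E_rf(t,y)=\int e^{2\pi i(t\phi_r(\xi)+y\cdot\xi)}f(\xi)\,d\xi .
$$
For $r>0$ we have $\phi_r(\xi)=r^{-2}(\phi(r\xi)-1)$, so the graph of $\phi_r$ is a parabolic rescaling of the hyperboloid. The case $r=0$ is the hyperbolic paraboloid.

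**Theorem 1.** *Let $U=\{|\xi|\le 1/4\}$. If $q>13/4$ and $p>(q/2)'$, then*
$$\|\mathcal E_rf\|_{L^q(\mathbb R^3)}\le C_{p,q}\|f\|_{L^p(U)}$$
*for all $f\in L^p(U)$ and all $r\in[0,1]$.*

This is the main theorem of Bruce [B], where $U$ is a sufficiently small disc.

### Previous results

Guth [G1] obtained the exponent $13/4$ for positively curved surfaces by polynomial partitioning. Cho–Lee [CL] and Kim [K] treated the hyperbolic paraboloid, and Bruce [B] the hyperboloid. Buschenhenke–Müller–Vargas [BMV] and Guo–Oh [GO] treated all negatively curved surfaces. These proofs rely on Guth's two lemmas about tubes transverse and tangent to an algebraic surface. The proofs of those lemmas occupy [G1, §4] and use the theorems of Bézout, Sard and Wongkew.

The best known range for negative curvature is $q>22/7$. It is due to Demeter–Wu [DW] for the hyperbolic paraboloid and to Guo–Liu–Xi [GLX] in general. Craig–Stovall [CS] reach the line $p=(q/2)'$ for a class that includes all analytic surfaces. This route requires bilinear refined decoupling and the two-ends Furstenberg estimates of Wang–Wu [WW].

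### What is new

The range in Theorem 1 is known. The contribution is a simpler proof. We keep Guth's division into cellular, transverse and tangent contributions, and make three changes.

1. **One elementary lemma replaces the algebraic geometry.** We restrict Hörmander's function $\sum_\alpha|\partial^\alpha P|^2$ [H, §10.1] to a line and factor it. This gives the bound for transverse crossings, the coplanarity of tangent tubes and the volume of the wall all at once (Lemma 4). The polynomial may be arbitrarily singular. Guth's global count of tangent directions is not needed, because one hairbrush estimate suffices.
2. **Broad points are not used in the partitioning argument.** We estimate $\min_{j\le k}|Ef_j|$ by induction on $k$. The bilinear term comes from discarding one function, in the single inequality (4.7). There are no broadness or overlap parameters to track.
3. **Lorentz transformations are not used.** We work with the surfaces $(u,v,uv)/h(u,v)$, where $h$ is affine in each variable. This class is closed under rescaling of rectangles. All the transversality we need follows from one identity, (2.1).

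The other ideas are borrowed, and we prove them in the form needed. They are wave packets and local $L^2$ averages as in [G1], partitioning with bounded degree [ST], the $L^2$ and $L^4$ arguments associated with Córdoba [C], Wolff's hairbrush [W], the Bourgain–Guth reduction [BG] with strips as in [CL, K, DW], and Tao's $\varepsilon$-removal [T]. Our parameter $k$ is a relative of the parameter $A$ in the broad norms of [G2].

### Tools and notation

We use Plancherel's theorem, stationary phase, Sobolev embedding and Marcinkiewicz interpolation. The only other input is the following standard consequence of the ham sandwich theorem ([GK]; see [G1, §1] for this form).

**Polynomial partitioning.** *Let $0\le\Phi\in L^1(\mathbb R^3)$ and let $D$ be a power of $2$. There is a nonzero real polynomial of degree at most $CD$, with $C$ absolute, such that the complement of its zero set is a disjoint union of $D^3$ open sets $O$ (the cells), each with $\int_O\Phi=D^{-3}\int\Phi$.*

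Throughout, $q_0=13/4$, and $B_R$ denotes a ball of radius $R$ in $\mathbb R^3$. Constants never depend on $R$, on $r$, or on the function $h$ below.

## 2. Coordinates along the rulings

Let $S=[-\frac12,\frac12]^2$ and write $w=(u,v)$. Let $\mathcal H$ be the set of functions
$$h(u,v)=1+au+bv+cuv\quad\text{with}\quad \max_{2S}h\le 2\min_{2S}h .$$
For $h\in\mathcal H$ and $f$ supported in $2S$, define
$$
\omega(w)=\omega_h(w)=\frac{(u,v,uv)}{h(u,v)},\qquad Ef(x)=E_hf(x)=\int e^{2\pi ix\cdot\omega(w)}f(w)\,dw .
$$
Since $\frac12\le h\le2$ on $2S$, the coefficients $a,b,c$ and each derivative of $\omega$ are uniformly bounded there. In Section 6 we write $\mathcal E_r$ in this form.

Let $n=\omega_u\times\omega_v$. Direct computation gives
$$
\begin{aligned}
\omega_u&=h^{-2}\big(1+bv,\,-v(a+cv),\,v(1+bv)\big),\\
\omega_v&=h^{-2}\big(-u(b+cu),\,1+au,\,u(1+au)\big),\\
n&=h^{-3}\big(-v(1+au),\,-u(1+bv),\,1-cuv\big).
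\end{aligned}
$$
Hence, for $w,w'\in 2S$,
$$
\alpha:=n(w')\cdot\omega_u(w)=\frac{(v-v')\,h(u',v)}{h(w)^2h(w')^3},\qquad
\beta:=n(w')\cdot\omega_v(w)=\frac{(u-u')\,h(u,v')}{h(w)^2h(w')^3}. \tag{2.1}
$$
Differentiating (2.1) at $w'=w$ gives
$$
n_u\cdot\omega_u=n_v\cdot\omega_v=0,\qquad n_u\cdot\omega_v=n_v\cdot\omega_u=-h^{-4},\qquad n\cdot\omega_{uv}=h^{-4}. \tag{2.2}
$$
In particular $|n|\sim1$, so $\omega_u$ and $\omega_v$ are uniformly independent. Since $n(w')\times n(w)=\beta\omega_u(w)-\alpha\omega_v(w)$, we obtain
$$
|n(w')\times n(w)|\sim|w-w'|. \tag{2.3}
$$

**Lemma 2 (rescaling).** *Let $\Lambda(u,v)=w_0+(l_1u,l_2v)$ map $S$ onto a rectangle $\sigma\subset S$. Then*
$$\omega_h\circ\Lambda=\omega_h(w_0)+A\,\omega_{\tilde h}$$
*for some $\tilde h\in\mathcal H$ and some matrix $A$ with $\|A\|\lesssim1$ and $|\det A|\sim|\sigma|^2$.*

*Proof.* Since $\Lambda(2S)\subset2S$, the function $\tilde h=h\circ\Lambda/h(w_0)$ belongs to $\mathcal H$. The map $\tilde h\,(\omega_h\circ\Lambda-\omega_h(w_0))$ is affine in each variable and vanishes at $0$. It therefore equals $A(u,v,uv)^{\mathsf T}$ for some matrix $A$. Differentiation shows that the columns of $A$ are the values at $w_0$ of
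$$l_1\omega_u,\qquad l_2\omega_v,\qquad l_1l_2\big(\omega_{uv}+(h_v\omega_u+h_u\omega_v)/h\big).$$
By (2.2), $\det A=(l_1l_2)^2h(w_0)^{-4}$. ∎

**Lemma 3 (coplanar normals).** *Let $\kappa>0$, and let $V,V'\subset 2S$ be measurable sets such that $|u-u'|\ge\kappa$ and $|v-v'|\ge\kappa$ for all $w\in V$ and $w'\in V'$. Suppose that $|\nu\cdot n|\le\eta$ on $V\cup V'$, where $\nu$ is a unit vector and $\eta$ is sufficiently small in terms of $\kappa$. Then*
$$\|Eg\,Eg'\|_{L^2(\mathbb R^3)}^2\lesssim_\kappa\eta\,\|g\|_2^2\,\|g'\|_2^2\qquad\text{for } g\in L^2(V),\ g'\in L^2(V').$$

*Proof.* Constants may depend on $\kappa$. Consider the map
$$\Psi(w,w')=\big(\omega(w)+\omega(w'),\ \nu\cdot n(w)\big)\in\mathbb R^4 .$$
Expansion along the last row shows that its Jacobian is $\nu\cdot(\alpha n_v-\beta n_u)$.

On $V\times V'$, the vector $\nu$ is almost orthogonal to both $n(w)$ and $n(w')$. By (2.3), it is within $O(\eta)$ of a unit vector parallel to their cross product $\beta\omega_u-\alpha\omega_v$. By (2.2),
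$$(\beta\omega_u-\alpha\omega_v)\cdot(\alpha n_v-\beta n_u)=-2\alpha\beta h(w)^{-4},$$
and $|\alpha\beta|\gtrsim1$ by (2.1). Thus $|\det D\Psi|\gtrsim1$ on $V\times V'$. By Taylor's formula, distinct points of $V\times V'$ with the same image are $\gtrsim1$ apart. So $\Psi$ has bounded multiplicity on this set.

It follows that the push-forward of $g(w)g'(w')\,dw\,dw'$ under $\Psi$ has a density $G(\zeta,t)$, supported in $|t|\le\eta$, with $\|G\|_2\lesssim\|g\|_2\|g'\|_2$. The Fourier transform of $Eg\,Eg'$ is $\int G(\zeta,t)\,dt$. Apply Plancherel's theorem, and Cauchy–Schwarz in $t$. ∎

## 3. The wall lemma

Every line has boundedly many exceptional points. Far from them, the line can come close to a given zero set only by running along it.

**Lemma 4.** *Let $P\ne0$ be a real polynomial on $\mathbb R^3$ of degree at most $d$, with zero set $Z$, and let $\rho>0$. There are a closed set $W$, a unit vector $\nu_z$ for each $z\in Z$, and a set $\ell^*$ of at most $2d$ points on each line $\ell$, with the following properties. All constants, including $c_0\in(0,1]$, depend only on $d$.*

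*(a) $W$ contains the $10\rho$-neighbourhood of $Z$, and $|W\cap B_R|\lesssim\rho R^2$ for every ball $B_R$.*

*(b) Let $\ell$ have unit direction $e$. Suppose that $x\in\ell$, $z\in Z$, $|x-z|\le10\rho$ and $\operatorname{dist}(x,\ell^*)\ge L>0$. Then*
$$|e\cdot\nu_z|\lesssim\rho/L,\qquad\text{and}\qquad B(x+te,\rho)\subset W\ \text{ for }|t|\le c_0L .$$

*Proof.* By scaling we may take $\rho=1$. For a polynomial $G$ of degree at most $d$, put
$$\|G\|_x=\Big(\sum_{|\alpha|\le d}|\partial^\alpha G(x)|^2\Big)^{1/2}.$$
By Taylor's formula,
$$\|G\|_x\sim\|G\|_y\qquad\text{if }|x-y|\le10. \tag{3.1}$$

Parametrize a line $\ell$ by arclength. Along $\ell$, the function $x\mapsto\|P\|_x^2$ is a positive polynomial of degree at most $2d$ in the parameter. Let $\ell^*$ consist of the points whose parameters are the real parts of its complex roots.

Suppose that $x\in\ell$ and $\operatorname{dist}(x,\ell^*)\ge L$. Moving from $x$ to $x+te$, with $|t|\le L$, at most doubles the modulus of each linear factor. Hence $\|P\|_{x+te}\le2^d\|P\|_x$. By equivalence of norms, a polynomial of degree at most $d$ that is bounded by $M$ on $[-L,L]$ has derivative $O(M/L)$ there. Applying this to each $t\mapsto\partial^\alpha P(x+te)$ gives
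$$\|\partial_eP\|_{x+te}\lesssim L^{-1}\|P\|_x\qquad(|t|\le L). \tag{3.2}$$

Define
$$\Gamma(x)=\max_{i=1,2,3}\frac{\|\partial_iP\|_x}{\|P\|_x},\qquad W=\{\Gamma\ge c_1\},$$
where $c_1>0$ is a sufficiently small constant. On $Z$ the term $\alpha=0$ in $\|P\|_z$ vanishes, so $\Gamma\ge1/\sqrt3$ there. By (3.1), $\Gamma\gtrsim1$ within distance $10$ of $Z$. This gives the first claim in (a).

For $z\in Z$, choose $\alpha$ to maximize $|\nabla\partial^\alpha P(z)|$, and let $\nu_z$ be the direction of this gradient. The gradient has length $\gtrsim\|P\|_z$. In the situation of (b), (3.1) and (3.2) give
$$|e\cdot\nabla\partial^\alpha P(z)|\le\|\partial_eP\|_z\lesssim L^{-1}\|P\|_z ,$$
so $|e\cdot\nu_z|\lesssim1/L$. Moreover, if $|t|\le c_0L$, then by (3.2) $P$ and each of its derivatives change by $O(c_0\|P\|_x)$ between $x$ and $x+te$. Since $\Gamma(x)\gtrsim1$, we get $\Gamma(x+te)\gtrsim1$ if $c_0$ is small. By (3.1), $B(x+te,1)\subset W$ if $c_1$ is small. This proves (b).

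Finally, $W$ is the union of the three sets $W_i=\{x:\|\partial_iP\|_x\ge c_1\|P\|_x\}$. Let $\ell$ be parallel to the $i$th axis. By (3.2) with $t=0$, every point of $W_i\cap\ell$ is within $O(1)$ of $\ell^*$. So $W_i\cap\ell$ has length $O(1)$, and Fubini's theorem gives $|W_i\cap B_R|\lesssim R^2$. ∎

## 4. The minimum of many extensions

Let $K\ge2$ be a power of $2$, and divide $S$ into $K^2$ squares $\tau$ of side $1/K$. Call two squares *separated* if their rows are neither equal nor adjacent, and the same holds for their columns.

**Proposition 5.** *For each $0<\varepsilon\le1/10$ there is an integer $k$, independent of $K$, with the following property. If $\tau_1,\dots,\tau_k$ are pairwise separated, $|f|\le 1_S$ and $R\ge1$, then*
$$\int_{B_R}\min_{j\le k}|E(f1_{\tau_j})|^{q_0}\lesssim_{\varepsilon,K}R^{10\varepsilon}\|f\|_2^3 .$$

In this section, constants may depend on $\varepsilon$, $K$ and $k$ unless they are called absolute.

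### 4.1. The recursion

A *scale* is a number $R\in\{4,4^2,\dots\}$. Put $\delta=R^{-1/2}$. Call $(f_1,\dots,f_k)$ *admissible at scale $R$* if there are pairwise separated squares $\tau_1,\dots,\tau_k$ such that, for every $j$ and every dyadic square $\theta$ of side $\delta$,
$$\operatorname{supp}f_j\subset\overline{\tau_j}+[-\delta,\delta]^2,\qquad \int_\theta|f_j|^2\le|\theta| .$$
The *mass* of the tuple is $m=\sum_j\|f_j\|_2^2\le4k$.

Put $\gamma=\frac32+\varepsilon$, so that $\gamma\le q_0/2$. Let $M_k(R)$ be the least constant such that
$$I:=\int_{B_R}\min_j|E_hf_j|^{q_0}\le M_k(R)\,m^\gamma$$
for all $h\in\mathcal H$, all balls $B_R$ and all admissible tuples. Since $|Ef_j|\lesssim m^{1/2}$, we have $M_k(R)\lesssim R^3$.

We shall prove that for $k\ge2$ and all sufficiently large scales $R$,
$$M_k(R)\le\tfrac12M_k(R/4)+CM_{k-1}(L)+CR^{10\varepsilon}, \tag{4.1}$$
where $L\sim R^{1-\varepsilon}$ is a scale.

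Granting this, put $a_k=\max\{10\varepsilon,\,3(1-\varepsilon)^{k-1}\}$. We claim that $M_k(R)\lesssim R^{a_k}$. For $k=1$ this is the trivial bound. If it holds for $k-1$, then (4.1) gives $M_k(R)\le\frac12M_k(R/4)+CR^{a_k}$, and iteration proves the claim for $k$. Proposition 5 follows by choosing $k$ with $a_k=10\varepsilon$.

To prove (4.1), fix an admissible tuple. By modulating the $f_j$, we may centre $B_R$ at the origin. Set
$$\rho=R^{1/2+\varepsilon},\qquad \eta=\rho/L\sim R^{-1/2+2\varepsilon}.$$
Since $R$ is large, $\delta\le 1/(8K)$, and both $\eta$ and $L/R$ are small.

### 4.2. Wave packets

Fix a smooth function $\psi$ with $1_S\le\psi\le1_{2S}$. For each dyadic $\delta$-square $\theta\subset\overline{\tau_j}+[-\delta,\delta]^2$, with centre $w_\theta$, expand $f_j1_\theta$ in a Fourier series on the concentric square $3\theta$. Multiply the series by $\psi((w-w_\theta)/\delta)$. This writes $f_j$ as a sum of *packets*
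$$f_T(w)=c_T\,(3\delta)^{-1}e^{-2\pi iy\cdot w}\,\psi\Big(\frac{w-w_\theta}{\delta}\Big),\qquad T=(j,\theta,y),\quad y\in(3\delta)^{-1}\mathbb Z^2 .$$
Put $m_T=|c_T|^2$. By Parseval's identity,
$$\sum_y m_{(j,\theta,y)}=\int_\theta|f_j|^2\le\delta^2,\qquad\sum_Tm_T=m. \tag{4.2}$$

For a set $\mathbb T$ of packets, let $m(\mathbb T)=\sum_{T\in\mathbb T}m_T$. Let $\mathbb T^j$ be the set of its members with first index $j$, and put $f_j[\mathbb T]=\sum_{T\in\mathbb T^j}f_T$. The squares $3\theta$ overlap at most $9$ times, so Parseval's identity also gives
$$\|f_j[\mathbb T]\|_2^2\le9\,m(\mathbb T^j),\qquad\int_\theta|f_j[\mathbb T]|^2\le81\,|\theta|\quad\text{for every dyadic $\delta$-square }\theta. \tag{4.3}$$
Moreover, $f_j[\mathbb T]$ is supported in $\overline{\tau_j}+[-2\delta,2\delta]^2$. Therefore
$$(f_j[\mathbb T]/9)_{j\le k}\ \text{ is admissible at every scale less than }R,\text{ with mass at most }m(\mathbb T). \tag{4.4}$$

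The *axis* of $T$ is the line $\ell_T=\{x:D\omega(w_\theta)^{\mathsf T}x=y\}$. It is parallel to $n(w_\theta)$, and $|D\omega(w_\theta)^{\mathsf T}x-y|\sim\operatorname{dist}(x,\ell_T)$.

Let $|x|\le R$, and substitute $w=w_\theta+\delta\zeta$ in $Ef_T(x)$. Up to a constant, the phase is $\delta\zeta\cdot(D\omega(w_\theta)^{\mathsf T}x-y)$ plus a function of $\zeta$ whose derivatives are $O(R\delta^2)=O(1)$. Integration by parts gives, for every $N$,
$$|Ef_T(x)|\lesssim_N m^{1/2}\big(1+\delta|D\omega(w_\theta)^{\mathsf T}x-y|\big)^{-N}.$$
Sum over $y$ and over the $O(R)$ pairs $(j,\theta)$. Since $\delta\rho=R^\varepsilon$, we get
$$\sum_{T:\ \operatorname{dist}(x,\ell_T)>\rho}|Ef_T(x)|\lesssim R^{-1}m^{1/2}\qquad(x\in B_R). \tag{4.5}$$
The $q_0$th power of this error has integral $O(m^\gamma)$ over $B_R$.

### 4.3. The cells

Apply polynomial partitioning to $1_{B_R}\min_j|Ef_j|^{q_0}$, with a constant $D=D(\varepsilon)$ to be chosen below. Let $P$ be the polynomial and $Z$ its zero set.

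Consider the closed cubes $Q$ of a grid of side $\rho$ that meet $B_R$. By (4.5), only packets whose axes meet $3Q$ matter on $Q\cap B_R$. Call $Q$ a *wall cube* if $3Q$ meets $Z$. Otherwise $3Q$ lies in a single cell. For a cell $O$, let $O'$ be the union of the sets $Q\cap B_R$ with $3Q\subset O$. Let $\mathbb T_O$ be the set of packets whose axes meet $O$.

Suppose that the sets $O'$ together carry at least half of the integral $I$. Each carries at most $D^{-3}I$, so at least $D^3/4$ of them carry at least $D^{-3}I/4$. A line meets at most $\deg P+1$ cells, so $\sum_Om(\mathbb T_O)\le CDm$. Hence some $O'$ carries at least $D^{-3}I/4$ and has $m(\mathbb T_O)\le 4CD^{-2}m$.

On this $O'$, use (4.5) to replace $f_j$ by $f_j[\mathbb T_O]$. Cover $B_R$ by an absolute number of balls of radius $R/4$, and use (4.4). This gives
$$I\le C'D^3M_k(R/4)\,(D^{-2}m)^\gamma+O(m^\gamma)=\big(C'D^{-2\varepsilon}M_k(R/4)+O(1)\big)m^\gamma,$$
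where $C'$ is absolute. Choose $D$ with $C'D^{-2\varepsilon}\le\frac12$. This is the bound required for (4.1).

### 4.4. The wall

Now suppose that the wall cubes carry at least half of $I$. Apply Lemma 4 to $P$ and $\rho$. Cover $B_R$ by $O(R^{3\varepsilon})$ boundedly overlapping balls $B$ of radius $L$, and put
$$\mathbb T_B=\{T:\operatorname{dist}(\ell_T^*,B)\le2L\}.$$
Each $\ell_T^*$ has $O(1)$ points, so
$$\sum_Bm(\mathbb T_B)\lesssim m. \tag{4.6}$$

Fix $B$. For a wall cube $Q$ that meets $B$, let $\mathbb T_Q$ be the set of packets not in $\mathbb T_B$ whose axes meet $3Q$. On $Q\cap B\cap B_R$ we have
$$Ef_j=Ef_j[\mathbb T_B]+Ef_j[\mathbb T_Q]+O(R^{-1}m^{1/2}).$$
At each point, discard the index $i$ for which $|Ef_i[\mathbb T_Q]|$ is largest. This gives
$$
\min_j|Ef_j|\le\max_i\,\min_{j\ne i}|Ef_j[\mathbb T_B]|+\max_{i\ne j}\big|Ef_i[\mathbb T_Q]\,Ef_j[\mathbb T_Q]\big|^{1/2}+O(R^{-1}m^{1/2}). \tag{4.7}
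$$

Raise (4.7) to the power $q_0$, integrate, and sum over $Q$ and $B$. By (4.4) and (4.6), the first term contributes
$$\lesssim M_{k-1}(L)\sum_Bm(\mathbb T_B)^\gamma\lesssim M_{k-1}(L)\,m^\gamma .$$
So (4.1) will follow once we show that, for each $B$ and $i\ne j$,
$$\sum_Q\int_Q\big|Ef_i[\mathbb T_Q]\,Ef_j[\mathbb T_Q]\big|^{13/8}\lesssim R^{7\varepsilon}m^\gamma. \tag{4.8}$$

### 4.5. Proof of (4.8)

Choose $z_Q\in Z\cap3Q$. If $T\in\mathbb T_Q$ and $x\in\ell_T\cap3Q$, then
$$|x-z_Q|\le6\rho,\qquad \operatorname{dist}(x,\ell_T^*)\ge2L-6\rho\ge L .$$
Thus Lemma 4(b) applies at $x$. We use its two conclusions in turn.

**Coplanarity.** On the supports of $f_i[\mathbb T_Q]$ and $f_j[\mathbb T_Q]$ we have $|\nu_{z_Q}\cdot n|\lesssim\eta+\delta\lesssim\eta$. Lemma 3 with $\kappa=1/(2K)$, together with (4.3), gives
$$\big\|Ef_i[\mathbb T_Q]\,Ef_j[\mathbb T_Q]\big\|_2^2\lesssim\eta\,m(\mathbb T_Q^i)\,m(\mathbb T_Q^j).$$
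By (2.3), the axes of a packet of $f_i$ and a packet of $f_j$ make an angle $\gtrsim1$. Such a pair therefore lies in $\mathbb T_Q$ for only $O(1)$ cubes $Q$. Writing
$$H(T)=\{T':\ T,T'\in\mathbb T_Q\text{ for some }Q\},$$
we obtain
$$\sum_Q\big\|Ef_i[\mathbb T_Q]\,Ef_j[\mathbb T_Q]\big\|_2^2\lesssim\eta\,m\,\sup_Tm(H(T)). \tag{4.9}$$

**The hairbrush.** Fix $T$, let $e$ be the unit direction of $\ell_T$, and put $\mu=m(H(T))$. We claim that
$$\mu\lesssim R^{-1/2+5\varepsilon}. \tag{4.10}$$

For each $T'\in H(T)$, choose $Q$ with $T,T'\in\mathbb T_Q$ and a point $x'\in\ell_{T'}\cap3Q$. Let $e'$ be the unit direction of $\ell_{T'}$, and put
$$Y_{T'}=\bigcup_{c_0L/2\le t\le c_0L}B(x'+te',\rho).$$
This tube has volume $\sim\rho^3/\eta$. By Lemma 4(b), it lies in $W\cap B_{2R}$.

Fix $T'$, and suppose that $Y_{T''}$ meets $Y_{T'}$. Then
$$t''e''=t'e'+(x'-x'')+O(\rho)\qquad\text{for some }t',t''\sim L.$$
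Both $x'$ and $x''$ are within $6\rho$ of $\ell_T$. Hence $e''$ is within $O(\eta)$ of a fixed two-dimensional subspace containing $e$ and $e'$.

By (2.3), the directions belonging to different squares $\theta$ are $\gtrsim\delta$ apart. So, for $\vartheta\ge\eta$, the packets $T''$ as above with $|e'\times e''|\le\vartheta$ come from $O(\vartheta\eta/\delta^2)$ squares. By (4.2), their total mass is $O(\vartheta\eta)$. Also $|Y_{T'}\cap Y_{T''}|\lesssim\rho^3/(\eta+|e'\times e''|)$. Summing over dyadic $\vartheta$ gives
$$\sum_{T''\in H(T)}m_{T''}\,|Y_{T'}\cap Y_{T''}|\lesssim\rho^3\eta\log R .$$

Let $G=\sum_{T'\in H(T)}m_{T'}1_{Y_{T'}}$. By Cauchy–Schwarz and Lemma 4(a),
$$(\mu\rho^3/\eta)^2\lesssim\Big(\int G\Big)^2\le|W\cap B_{2R}|\int G^2\lesssim\rho R^2\cdot\mu\rho^3\eta\log R .$$
Thus $\mu\lesssim\eta^3(R/\rho)^2\log R\sim R^{-1/2+4\varepsilon}\log R$, which proves (4.10).

**Conclusion.** We also have $\mu\le m$. The wall cubes lie in $W\cap B_{2R}$, so their total volume is $O(R^{5/2+\varepsilon})$. By Hölder's inequality, (4.9) and (4.10), the left side of (4.8) is
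$$
\lesssim\big(R^{5/2+\varepsilon}\big)^{3/16}\Big(R^{-1/2+7\varepsilon}\,m\min(m,R^{-1/2})\Big)^{13/16}
\le R^{1/16+6\varepsilon}\,m^{13/16}\min(m,R^{-1/2})^{13/16}.
$$
Finally,
$$\min(m,R^{-1/2})^{13/16}\le m^{11/16+\varepsilon}\,R^{-1/16+\varepsilon/2}.$$
This proves (4.8), and with it (4.1) and Proposition 5. ∎

## 5. The local estimate

**Proposition 6.** *Let $1\le s<5/4$ and $0<\varepsilon\le1/10$. For $h\in\mathcal H$, $|f|\le1_S$ and $R\ge1$,*
$$\int_{B_R}|E_hf|^{q_0}\lesssim_{s,\varepsilon}R^{10\varepsilon}\|f\|_2^{2s}.$$

*Proof.* Fix $R$. Let $M$ be the least constant such that $\int_{B_R}|E_hf|^{q_0}\le M\|f\|_2^{2s}$ for all such $h$, $f$ and all balls $B_R$. It is finite because $|E_hf|\le\|f\|_2\le1$. Take $k$ from Proposition 5, and let $K$ be large.

Fix $x$. Call $\tau$ *large* if $|E(f1_\tau)(x)|\ge|Ef(x)|/(2K^2)$, and take a maximal family of pairwise separated large squares.

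Suppose this family has fewer than $k$ members. Then all large squares lie in a union $V$ of at most $3k$ rows and at most $3k$ columns. Hence $|E(f1_V)(x)|\ge\frac12|Ef(x)|$. By inclusion–exclusion, $1_V$ is a signed sum of at most $15k^2$ indicators of rows, columns and squares.

Whether or not the family has $k$ members, we therefore have
$$|Ef(x)|\le2K^2\max_{\tau_1,\dots,\tau_k}\,\min_j|E(f1_{\tau_j})(x)|+30k^2\max_\sigma|E(f1_\sigma)(x)| .$$
Here the $\tau_j$ are pairwise separated, and $\sigma$ runs over all rows, columns and squares.

By Lemma 2, $|E_h(f1_\sigma)(x)|=|\sigma|\,|E_{\tilde h}g(A^{\mathsf T}x)|$, where $g=(f1_\sigma)\circ\Lambda$. We have $|g|\le1_S$ and $\|g\|_2^2=|\sigma|^{-1}\|f1_\sigma\|_2^2$. The set $A^{\mathsf T}B_R$ is covered by an absolute number of balls of radius $R$. Since $|\sigma|\le1/K$,
$$\int_{B_R}|E(f1_\sigma)|^{q_0}\le C|\sigma|^{q_0-2-s}M\|f1_\sigma\|_2^{2s}\le CK^{s-5/4}M\|f1_\sigma\|_2^{2s}.$$
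Since $s\ge1$, we have $\sum_\sigma\|f1_\sigma\|_2^{2s}\le3\|f\|_2^{2s}$. Also $\|f\|_2^3\le\|f\|_2^{2s}$. Proposition 5 now gives
$$M\le C_{\varepsilon,K}R^{10\varepsilon}+Ck^{2q_0}K^{s-5/4}M,$$
with $C$ absolute. As $k$ does not depend on $K$, we can choose $K$ so that the last term is at most $M/2$. ∎

## 6. Proof of Theorem 1

Fix $1\le s<5/4$ and write $\mathcal E=\mathcal E_r$.

### 6.1. Return to the hyperboloid

The function $h=1-r^2uv/4$ belongs to $\mathcal H$. For $|\xi|\le1/3$ put
$$(u,v)=\frac{2}{1+\phi(r\xi)}\,(\xi_1+\xi_2,\ \xi_1-\xi_2).$$
This point lies in $S$, because $\phi(r\xi)\ge\sqrt8/3$. We have $h(u,v)=2/(1+\phi(r\xi))$, and so
$$\omega_h(u,v)=\big(\xi_1+\xi_2,\ \xi_1-\xi_2,\ 2\phi_r(\xi)\big).$$
Thus $\xi\mapsto w$ is injective, and $2\,d\xi=n_3\,dw$ with $n_3=h^{-3}(1+r^2uv/4)\sim1$.

Let $g$ be supported in $\{|\xi|\le1/3\}$ with $|g|\lesssim1$. After a fixed linear change of variables in $\mathbb R^3$, Proposition 6 gives
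$$\int_{B_R}|\mathcal Eg|^{q_0}\lesssim_\varepsilon R^\varepsilon\|g\|_2^{2s}\qquad\text{for every }\varepsilon>0 .$$
The same bound holds for $\nabla\mathcal Eg$, since differentiation multiplies $g$ by a bounded function. As $q_0>3$, Sobolev embedding on unit balls gives
$$\sum_{x\in X\cap B_R}|\mathcal Eg(x)|^{q_0}\lesssim_\varepsilon R^\varepsilon\|g\|_2^{2s} \tag{6.1}$$
for every $1$-separated set $X$ and every $R\ge1$.

### 6.2. Removing the dependence on the radius

The next lemma is a form of Tao's argument [T]. We include the proof, which also makes the uniformity in $r$ explicit.

**Lemma 7.** *Let $\kappa>0$ and $|f|\le1_U$. If $X\subset\mathbb R^3$ is a $1$-separated set of $N$ points, then*
$$\sum_{x\in X}|\mathcal Ef(x)|^{q_0}\lesssim_{s,\kappa}N^\kappa\|f\|_2^{2s}.$$

*Proof.* Since $|\mathcal Ef|\le\|f\|_2\le1$, we may assume that $N\ge10$.

Fix a smooth function $\psi$ with $1_U\le\psi\le1$, supported in $\{|\xi|<1/3\}$. On this disc each derivative of $\phi_r$ is bounded uniformly in $r$. Moreover $|\nabla\phi_r|\le\frac12$ and $\det\nabla^2\phi_r(\xi)=-\phi(r\xi)^{-4}$. Stationary phase and integration by parts therefore give, uniformly in $r$,
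$$|\mathcal E(\psi^2)(x)|\lesssim|x|^{-1},\qquad\qquad|\mathcal E\psi(t,y)|\lesssim|y|^{-2}\quad\text{if }|y|\ge|t|. \tag{6.2}$$

*Choosing a radius.* Fix a large integer $J$ and put $R_j=N^{3^j}$. Assign $x\in X$ to $X_j$ if $j\ge0$ is the least integer such that
$$\#(X\cap B(x,R_{j+1}))\le N^{(j+1)/J}.$$
Then $j<J$, and $\#(X\cap B(x,R_j))\ge N^{j/J}$.

Fix $j$ and write $R=R_j$, so that $R\ge N$ and $R_{j+1}=R^3$. Choose a maximal family of disjoint balls $B(x_i,R)$ with centres $x_i=(t_i,y_i)\in X_j$. The balls $B(x_i,2R)$ cover $X_j$. Counting points of $X$ in $B(x_i,R^3)$ shows that, for each $i$, at most $N^{1/J}$ indices $i'$ satisfy $|x_i-x_{i'}|\le R^3/2$.

*Almost orthogonality.* Let $\chi_i(y)=\chi((y-y_i)/R)$, where $\chi$ is smooth and $1_{\{|y|\le4\}}\le\chi\le1_{\{|y|\le5\}}$. By Plancherel's theorem, the operators
$$A_ig=\chi_i\,\mathcal E(\psi g)(t_i,\cdot)$$
are contractions on $L^2(\mathbb R^2)$. The kernel of $A_iA_{i'}^*$ is
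$$\chi_i(y)\,\mathcal E(\psi^2)(t_i-t_{i'},\,y-y')\,\chi_{i'}(y').$$
If $|x_i-x_{i'}|>R^3/2$, then by (6.2) its Hilbert–Schmidt norm is $O(R^{-3}R^2)=O(1/N)$. Schur's test gives
$$\sum_i\|A_if\|_2^2\le\Big(\max_i\sum_{i'}\|A_iA_{i'}^*\|\Big)\|f\|_2^2\lesssim N^{1/J}\|f\|_2^2. \tag{6.3}$$

*Localization.* Put $f_i=\psi\,e^{-2\pi it_i\phi_r}\,\widehat{A_if}$. Then $\|f_i\|_2\le\|A_if\|_2$. Since $\widehat{A_if}=\hat\chi_i*(e^{2\pi it_i\phi_r}f)$, we also have $|f_i|\le\|\hat\chi\|_1$. By Fourier inversion,
$$(\mathcal Ef-\mathcal Ef_i)(t,y)=\int\mathcal E\psi(t-t_i,\,y-y')\,(1-\chi_i(y'))\,\mathcal Ef(t_i,y')\,dy' .$$
If $(t,y)\in B(x_i,2R)$, the integrand vanishes unless $|y-y'|\ge2R\ge|t-t_i|$. So (6.2) and Cauchy–Schwarz give $|\mathcal Ef-\mathcal Ef_i|\lesssim R^{-1}\|f\|_2$ on that ball.

By (6.1), (6.3) and $s\ge1$,
$$\sum_{x\in X_j}|\mathcal Ef(x)|^{q_0}\lesssim R^\varepsilon\sum_i\|f_i\|_2^{2s}+NR^{-q_0}\|f\|_2^{q_0}\lesssim N^{3^J\varepsilon+s/J}\|f\|_2^{2s}.$$
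Choose $J$, and then $\varepsilon$, so that $3^J\varepsilon+s/J\le\kappa$. Summing over $j<J$ proves the lemma. ∎

### 6.3. Interpolation

Let $\Omega\subset U$ be measurable, and let $\lambda>0$ and $0<\kappa<1$. By Lemma 7, a $1$-separated subset of $\{|\mathcal E1_\Omega|>\lambda\}$ with $N$ points satisfies $\lambda^{q_0}N^{1-\kappa}\lesssim|\Omega|^s$. Unit balls about the points of a maximal such subset cover the level set. Hence
$$\lambda\,\big|\{|\mathcal E1_\Omega|>\lambda\}\big|^{(1-\kappa)/q_0}\lesssim|\Omega|^{s/q_0}.$$
So $\mathcal E$ has restricted weak type $\big(q_0/s,\ q_0/(1-\kappa)\big)$. It also maps $L^1$ to $L^\infty$, which settles the case $q=\infty$.

Now let $q_0<q<\infty$ and $p>(q/2)'$. Define $\tilde p$ by
$$\frac1{\tilde p}=1-\frac{q_0-s}{(1-\kappa)\,q}.$$
As $s\to5/4$ and $\kappa\to0$, we have $\tilde p\to(q/2)'<\min(p,q)$. So we may choose $s$ and $\kappa$ with $q_0/(1-\kappa)<q$ and $\tilde p<\min(p,q)$.

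The point $(1/\tilde p,1/q)$ then lies on the open segment from $(1,0)$ to $(s/q_0,(1-\kappa)/q_0)$. Since $\tilde p\le q$, the Marcinkiewicz theorem for restricted weak types [SW, Ch. V, §3] shows that $\mathcal E$ maps $L^{\tilde p}(U)$ to $L^q(\mathbb R^3)$. Finally, $\|f\|_{L^{\tilde p}(U)}\le\|f\|_{L^p(U)}$ by Hölder's inequality. No constant has depended on $r$, so Theorem 1 is proved. ∎
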